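\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Fsp}{F_{\rm sp}}
\newcommand{\Gsp}{G_{\rm sp}}
\newcommand{\Fr}{F_{\rm rest}}
\newcommand{\Gr}{G_{\rm rest}}
\newcommand{\rf}{\rho_{\rm f}}
\newcommand{\sD}{\mathscr D}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sR}{\mathscr R}
\newcommand{\sX}{\mathscr X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Div}{div}
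\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\par\vskip.15cm\noindent{\bf #1.} \emph{#2}}

\begin{document}

\title{\textbf{The sharp range of weak--strong uniqueness\\
in relativistic elastodynamics with cavitation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeFloch's weak--strong stability theorem for relativistic elastodynamics with cavitation assumes that the remainder in the relative entropy identity is bounded by the relative entropy. We determine when this assumption can be removed, for elastic energies weighted by powers of the density. First, we prove \emph{stability without any hypothesis on the remainder} for Lipschitz strong solutions on a curved spacetime. It holds when the two-forms of the weak solution are the minors of its one-forms, and also for fully independent fields when the weight of the two-forms vanishes fast enough. The weak solution may produce particles and reach the speed of light. Second, for the remaining weights we construct \emph{uncountably many entropy solutions} with the data of a strong solution. For every elastic law in LeFloch's main existence theorem this happens with smooth data, although the entropy is convex. For the energy $mn+n^\gamma+n^{a_F}|F|^2+n^{a_G}|G|^2$ with $a_F,a_G\ge\gamma$, uniqueness in the Lipschitz class holds \emph{if and only if} $a_G\ge(3\gamma-1)/2$.
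\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Relativistic elastodynamics with cavitation}

\paragraph{The problem.}
In the augmented formulation of LeFloch~\cite{L}, an elastic medium is described by three one-forms $F^A$, three two-forms $G_A$ and a particle current $N$. These are independent unknowns, subject to $i_NF^A=i_NG_A=0$ and
\begin{equation}\label{eq:system}
dF^A=0,\qquad dG_A=0,\qquad \nabla_\nu T^{\mu\nu}=0,\qquad \Pi:=\nabla_\nu N^\nu\ge0.
\end{equation}
Here $T$ is the constitutive stress and $-N$ is the entropy current. Theorem~1.2 of~\cite{L} compares a weak and a strong solution, both possibly with cavities. It assumes that the remainder $\sR$ in the relative entropy identity is at most an integrable multiple of the relative entropy density $\sD$. Since $\sD$ degenerates at zero density, this is the delicate point near a cavity. We ask whether the assumption is needed.

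\paragraph{Fields and constitutive laws.}
We work on a slab $[0,\tau]\times\TT^3$ with a smooth Lorentzian metric $g$ and spacelike slices $\Sigma_t$. Components refer to a smooth oriented orthonormal frame whose vector $e_0$ is the future normal. A state is given by $X=(r,Y,V)$, with $r\ge0$, $|V|<1$ and $Y=(\Fsp,\Gsp)\in\R^{18}$, through
\[
N=r(e_0+V)=nu,\qquad u=\Gamma(e_0+V),\qquad \Gamma=(1-|V|^2)^{-1/2}.
\]
The forms are determined by $i_uF=i_uG=0$ and by their spatial parts $Y$, where two-forms are represented by their dual vectors. Their rest-frame values are $\Fr=\Fsp\mathsf B$ and $\Gr=\Gsp\operatorname{cof}\mathsf B$, with $\mathsf B=(I-V\otimes V)^{1/2}$.

Fix $m,r_1>0$, $\gamma=1+2\theta>1$ and real exponents $k,l\ge1$. For $0\le n\le r_1$ we consider the rest energy
\begin{equation}\label{eq:law}
\bar\rho=n\bigl(m+\Phi(q)+\Psi(q,z)\bigr),\qquad q=n^\theta,\qquad z=(z_F,z_G)=(q^k\Fr,\,q^l\Gr).
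\end{equation}
Our assumptions on $\Phi,\Psi$ are those of~\cite[Section~9.1]{L}, with the elastic parameter absorbed into $\Psi$. Both functions are $C^9$, and $\Psi$ is invariant when its six vector arguments are rotated together. With $\rf(n)=n(m+\Phi(n^\theta))$, we require
\begin{equation}\label{eq:hyp}
\Phi(0)=\Phi'(0)=0,\quad c\,n^{\gamma-2}\le\rf''\le\rf'/n,\quad \Psi(q,0)=0,\quad\Psi_z(q,0)=0,\quad\Psi_{zz}(q,0)>0
\end{equation}
for some $c>0$. The case $k=l=1$ is the family of the existence theorem~\cite[Theorem~1.3]{L}. We call the law \emph{separated} if $\Psi=\Psi_F(q,z_F)+\Psi_G(q,z_G)$. The basic example, with $r_1$ small if $\gamma>2$, is
\begin{equation}\label{eq:model}
\bar\rho=mn+n^\gamma+n^{a_F}|\Fr|^2+n^{a_G}|\Gr|^2,\qquad a_F=1+2k\theta,\quad a_G=1+2l\theta.
\end{equation}

\paragraph{Weak and strong solutions.}
We fix $0<v_*<1$ and a number $s>0$ small enough for the coercivity in Lemma~\ref{lem:coercive} below. Let $\cK$ be the closure of the set of values $Z=(F,G,N,T)$ with $r\le r_1$, $|Y|\le s$ and $|V|<1$. The regularized variables are
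\[
Q=r^\theta,\qquad W=(Q^k\Fsp,\,Q^l\Gsp).
\]

\begin{definition}\leavevmode
\begin{itemize}
\item[(i)] An \underline{entropy weak solution} is an integrable field $Z$ with values in $\cK$ that satisfies~\eqref{eq:system} in the sense of distributions, with integrable initial data in $\cK$. The production measure $\Pi$ may charge the initial slice.
\item[(ii)] A \underline{strong solution} $Z_*$ is given by a continuous field $X_*$ with $r_*\le r_1$, $|Y_*|\le s$, $|V_*|\le v_*$, for which $(Q_*,W_*,V_*)$ is Lipschitz. It satisfies~\eqref{eq:system} with zero production, and $\nabla_{u_*}u_*=0$ almost everywhere on $\{r_*=0\}$.
\item[(iii)] For $\alpha\ge1$, the class $\cS_\alpha$ consists of the strong solutions for which $Q_*^{1/\alpha}$ and $Q_*^{1/\alpha}Y_*$ are Lipschitz.
\end{itemize}
\end{definition}

While they stay in this range, the periodic solutions of~\cite[Theorem~1.3 and Proposition~9.8]{L} are strong solutions, for every Sobolev exponent above $5/2$. The density $\sD$ is recalled in~\eqref{eq:current} below, and we write $\cE(t)=\int_{\Sigma_t}\sD$.

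\subsection{Stability and non-uniqueness}

\paragraph{Stability without a bound on the remainder.}
We write $G(F)_A=\frac12\epsilon_{ABC}F^B\wedge F^C$ for the quadratic minors.

\begin{theorem}[Weak--strong stability with cavitation]\label{thm:stability}
Consider a law~\eqref{eq:law}, a strong solution $Z_*$ and an entropy weak solution $Z$. Assume one of the following conditions:
\begin{itemize}
\item[(a)] the weak solution satisfies $G=G(F)$ almost everywhere;
\item[(b)] $l\ge2$;
\item[(c)] $Z_*\in\cS_\alpha$ and $l\ge1+1/(2\alpha)$, and either the law is separated or $k\ge l$.
\end{itemize}
Then there is a constant $C$, independent of $Z$, such that for almost every $t$
\begin{equation}\label{eq:main}
\cE(t)+\Pi([0,t]\times\TT^3)\le C\,\cE(0).
\end{equation}
If $\cE(0)=0$, then $(N,T)=(N_*,T_*)$ almost everywhere, and $(F,G)=(F_*,G_*)$ almost everywhere on $\{r_*>0\}$.
\end{theorem}

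In all three cases the current is independent of $F$. The smallness of $s$ enters only through Lemma~\ref{lem:coercive}. The proof therefore applies on any bounded range of $(r,Y,V)$ where the conclusions of that lemma hold, such as the ranges of~\cite[Proposition~9.9]{L}.

\paragraph{Failure of uniqueness.}
The restriction on $l$ in (c) is optimal.

\begin{theorem}[Non-uniqueness at the boundary of a cavity]\label{thm:nonunique}
Consider any law~\eqref{eq:law} with $1\le l<1+1/(2\alpha)$, where $\alpha\ge1$, and let $r_1,s,v_*$ be arbitrarily small. On a periodic slab of Minkowski spacetime there are a strong solution $Z_*\in\cS_\alpha$ with an open cavity and uncountably many entropy weak solutions with the same initial data, with the following properties.
\begin{itemize}
\item[(i)] They are bounded, satisfy $|V|\le v_*$, and conserve the particle current.
\item[(ii)] For each of them and each $t>0$, the set where $N\ne N_*$ has positive measure in $(0,t)\times\TT^3$.
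\item[(iii)] If $l=1$, the initial data $(Q,Y,V)$ are of class $C^\infty$.
\end{itemize}
\end{theorem}

For $k=l=1$ these solutions meet all the hypotheses of~\cite[Theorem~1.2]{L} except the bound on the remainder; the convex entropy is provided by~\cite[Proposition~9.9]{L}. That bound therefore cannot be deleted in general. The data also satisfy the assumptions of~\cite[Theorem~1.3]{L}, so the solutions constructed there need not be unique among augmented entropy weak solutions. Our two theorems immediately give the following classification.

\begin{corollary}[The sharp threshold]\label{cor:threshold}
Let the law be separated or let $k\ge l$. Weak--strong uniqueness among entropy weak solutions holds for all strong solutions in $\cS_\alpha$ if and only if $l\ge1+1/(2\alpha)$. For the law~\eqref{eq:model} and the class $\cS_1$, the condition is $a_G\ge(3\gamma-1)/2$, whatever the value of $a_F\ge\gamma$.
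\end{corollary}

The counterexample has $F=0$ and $G\ne0$. We do not know whether uniqueness holds below the threshold when $G=G(F)$ is imposed on the initial data only.

\subsection{Related results in the literature}

\paragraph{Relative entropy and vacuum.}
The relative entropy method is due to Dafermos~\cite{Dafermos} and DiPerna~\cite{DiPerna}. Demoulini, Stuart, and Tzavaras~\cite{DST} applied it to polyconvex elastodynamics, and Ghoshal, Jana, and Wiedemann~\cite{GJW} to isentropic flows with vacuum. The regularized density and the free transport of the velocity in a cavity come from Makino, Ukai, and Kawashima~\cite{MUK} and LeFloch and Ukai~\cite{LU}.

The closest results are those of~\cite[Section~9]{L}, in Minkowski spacetime and for weak velocities bounded away from the speed of light. Theorem~9.6 and Corollary~9.7 there treat independent fields when $k=l=2$. For $k=l=1$, Theorem~9.10 assumes exact minors and an additional bound on the multipliers. Theorem~9.11 removes that bound when both solutions satisfy the quadratic and cubic minor relations, their affine periods agree, and the reference belongs to $H^3$. Its estimate also involves an initial displacement. Theorem~\ref{thm:stability}(a) keeps only the quadratic relation for the weak solution.

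The idea of correcting the relative entropy with the potentials of $F$ is taken from~\cite[Theorem~9.11]{L}. Our correction is different. We replace each potential by a copy whose rate of change along the reference flow is at most of the order of the sound speed. This is in the spirit of the Lipschitz truncation of Acerbi and Fusco~\cite{AF}, but the exceptional set is estimated by the particle balance law instead of a maximal function.

\paragraph{Convex integration.}
We use the method of De Lellis and Sz\'ekelyhidi~\cite{DS1,DS2}, including their Baire category argument. As in Gebhard and Kolumb\'an~\cite{GK} and Markfelder~\cite{M}, the entropy flux is one of the oscillating unknowns. Li and Zatorska~\cite{LZ} applied convex integration to a classical fluid with two densities. For isentropic flows, Chiodaroli, Kreml, M\'acha, and Schwarzacher~\cite{CKMS} obtained non-uniqueness from smooth data after a singularity has formed. In Theorem~\ref{thm:nonunique} it occurs while the strong solution exists.

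The new ingredient is the subsolution. Thin layers of dilute matter carry the two-form towards the cavity, where it stores less energy, and the energy released sustains the layers. Below the threshold, the growth rate of this process is unbounded at the edge of the cavity.

\subsection{Outline of this paper}
Section~\ref{sec:2} contains the pointwise estimates, and Section~\ref{sec:3} proves Theorem~\ref{thm:stability}. Section~\ref{sec:4} sets up convex integration for a planar reduction of the system. Section~\ref{sec:5} constructs the subsolution and proves Theorem~\ref{thm:nonunique}.

\section{The relative entropy near cavitation}\label{sec:2}

\subsection{Constitutive identities}

\paragraph{The relative current.}
We recall from~\cite[Sections~5.2, 5.3, 8.3 and 10.1]{L} some algebraic identities. They hold for every rotation-invariant $C^2$ rest energy with $H:=\bar\rho_n>0$. In the rest frame, $T^{00}=\bar\rho$, $T^{0i}=0$ and
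\begin{equation}\label{eq:stress}
(T^{ij})=\Bigl(nH-\bar\rho+\sum_AG_A\cdot\bar\rho_{G_A}\Bigr)I+\sum_A\bigl(F^A\otimes\bar\rho_{F^A}-\bar\rho_{G_A}\otimes G_A\bigr).
\end{equation}
From now on, sums over material indices are understood. The entropy multipliers are $w=u/H$ and the antisymmetric tensors $\mathsf C=u\wedge\mathsf P$ and $\mathsf D=u\wedge\mathsf P'$. Here $\mathsf P,\mathsf P'$ are orthogonal to $u$, and in the rest frame $\mathsf C^{0i}=\bar\rho_{F_i}/H$ and $\mathsf D^{0ij}=\epsilon_{ijk}\bar\rho_{G_k}/(2H)$. The differentials with respect to the state $X$ satisfy
\begin{equation}\label{eq:gibbs}
d_XN^\nu+w_\mu d_XT^{\mu\nu}+\mathsf C^{\nu\mu}d_XF_\mu+\mathsf D^{\nu\mu\lambda}d_XG_{\mu\lambda}=0.
\end{equation}
With $\Delta$ denoting the difference from the reference value, we set
\begin{equation}\label{eq:current}
\begin{aligned}
\sQ^\nu&=-\Delta N^\nu-w_{*\mu}\Delta T^{\mu\nu}-\mathsf C_*^{\nu\mu}\Delta F_\mu-\mathsf D_*^{\nu\mu\lambda}\Delta G_{\mu\lambda},\qquad \sD=\sQ^0,\\
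\sR&=-\nabla w_*:\Delta T-\mathsf c\cdot\Delta F-\mathsf d\cdot\Delta G,\qquad
\mathsf c^\mu=\nabla_\nu\mathsf C_*^{\nu\mu},\quad \mathsf d^{\mu\lambda}=\nabla_\nu\mathsf D_*^{\nu\mu\lambda}.
\end{aligned}
\end{equation}
Let $L(r,Y,V)$ be the energy $\bar\rho$ expressed in the variables $X$. Then $(H_*/\Gamma_*)\sD=\mathrm I+\mathrm{II}$, where
\begin{equation}\label{eq:split}
\begin{aligned}
\mathrm I&=L(r,Y,V_*)-L(X_*)-L_{(r,Y)}(X_*)\cdot(\Delta r,\Delta Y),\\
\mathrm{II}&=T^{00}-V_*^iT^{0i}-L(r,Y,V_*)=-\int_0^1\lambda\,L_{VV}(r,Y,V_*+\lambda\Delta V)[\Delta V,\Delta V]\,d\lambda.
\end{aligned}
\end{equation}
For our laws these formulas extend by continuity to zero density.

\paragraph{Dependence on the regularized variables.}
By~\eqref{eq:law} and~\eqref{eq:stress}, we can write
\begin{equation}\label{eq:structure}
T=mn\,u\otimes u+r\mathsf S,\quad H=m+\mathsf h,\quad \mathsf P=rQ^k\mathsf p,\quad \mathsf P'=rQ^l\mathsf p',\quad L=\rf(r/\Gamma)+r\psi,
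\end{equation}
where $\mathsf S,\mathsf h,\mathsf p,\mathsf p',\psi$ are $C^8$ functions of $(Q,W,V)$. The functions $\mathsf S,\mathsf h$ vanish to second order on $\{Q=0,W=0\}$. On $\{W=0\}$ the functions $\mathsf p,\mathsf p',\psi,\psi_W$ vanish and $\psi_{WW}>0$. Since $k,l\ge1$, we have $|W|\le CsQ$.

Along a straight line in the variables $X$, with $r>0$, put $\varrho=\dot r/r$ and $W^\circ=(Q^k\dot F_{\rm sp},Q^l\dot G_{\rm sp})$. Then
\begin{equation}\label{eq:line}
\dot Q=\theta Q\varrho,\quad \ddot Q=O(Q\varrho^2),\quad \dot W=W^\circ+O(|W||\varrho|),\quad \ddot W=O(|\varrho||W^\circ|+|W|\varrho^2).
\end{equation}

\subsection{Coercivity and the remainder}

We write $R=r+r_*$, and we call the densities \emph{comparable} if $r_*/2<r<2r_*$.

\begin{lemma}[Coercivity up to the speed of light]\label{lem:coercive}
If $s$ is small enough, then for $r,r_*\le r_1$, $|Y|,|Y_*|\le s$, $|V_*|\le v_*$ and $|V|<1$ one has $H_*\ge c$, $|T|\le Cr\Gamma$ and
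\begin{equation}\label{eq:coercive}
\sD\ge c\bigl(R^{\gamma-2}|\Delta r|^2+R^{1+2k\theta}|\Delta\Fsp|^2+R^{1+2l\theta}|\Delta\Gsp|^2+r\Gamma|\Delta V|^2\bigr).
\end{equation}
The right-hand side is understood to be zero when $R=0$.
\end{lemma}

\begin{proof}
The matrices $\mathsf B$ and $\operatorname{cof}\mathsf B$ are contractions. Hence $|z|\le Csq$, and~\eqref{eq:stress} gives
\[
|T-mn\,u\otimes u|\le Cnq^2\Gamma^2\le Cr\Gamma^{1-2\theta}.
\]
This bounds $T$. It also gives $\mathrm{II}\ge r\bigl(m(1-v_*)\Gamma-C\Gamma^{1-2\theta}-C\bigr)\ge cr\Gamma$ for $|V|\ge v_1$, where $v_1\in(v_*,1)$ is independent of small $s$. For $|V|\le v_1$, the assumptions~\eqref{eq:hyp} and $\rf'\ge m$ yield
\[
-L_{VV}=r\Gamma\bigl(\rf'I+\Gamma^2(\rf'-n\rf'')V\otimes V\bigr)+O(rs^2)\ge\tfrac12mrI
\]
when $s$ is small. Thus $\mathrm{II}\ge cr\Gamma|\Delta V|^2$ for all $V$. Similarly $H=\rf'+O(s^2)\ge m/2$.

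At the fixed velocity $V_*$, formula~\eqref{eq:line} gives
\[
\ddot L\ge c\,rQ^2\varrho^2+r\psi_{WW}[W^\circ,W^\circ]-Cr\bigl(|W||\varrho||W^\circ|+|W|^2\varrho^2\bigr)\ge c'r\bigl(Q^2\varrho^2+|W^\circ|^2\bigr),
\]
because $|W|\le CsQ$. We integrate along the segment from $(r_*,Y_*)$ to $(r,Y)$. On its middle half the density lies between $R/4$ and $R$, so $\mathrm I$ bounds the first three terms in~\eqref{eq:coercive}.
\end{proof}

Let $J=N-r(e_0+V_*)=r\Delta V$. By continuity, every $Z\in\cK$ satisfies
\begin{equation}\label{eq:conseq}
|J|^2\le Cr\sD,\qquad\text{and}\qquad R^\gamma\le C\sD\quad\text{if the densities are not comparable.}
\end{equation}
Suppose that $\sD=0$ at $Z\in\cK$, and apply~\eqref{eq:coercive} to states $X_j$ approximating $Z$. If $r_*>0$, then $X_j\to X_*$ and $Z=Z_*$. If $r_*=0$, then $r_j\Gamma_j\to0$ and $N=T=0$. The last assertion of Theorem~\ref{thm:stability} therefore follows from~\eqref{eq:main}.

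\begin{lemma}[Pointwise estimates of the remainder]\label{lem:remainder}
The multipliers of a strong solution are Lipschitz. At almost every point the following bounds hold for all $Z\in\cK$.
\begin{itemize}
\item[(i)] One has $|\mathsf C_*|+|\mathsf D_*|\le Cr_*^\gamma$, $|\nabla\mathsf C_*|\le Cr_*Q_*^k$ and $|\nabla\mathsf D_*|\le Cr_*Q_*^l$. For every one-form $\omega$,
\[
|\mathsf c\cdot\omega|\le Cr_*Q_*|i_{u_*}\omega|+Cr_*^\gamma|\omega|,
\]
and $\mathsf d$ satisfies the same bound on two-forms.
\item[(ii)] One has $|\nabla w_*:\Delta T|\le C(\sD+R^\gamma)$.
\item[(iii)] If the densities are comparable, then $|\sR|\le C\sD$.
\item[(iv)] In cases (b) and (c) of Theorem~\ref{thm:stability}, one has $|\mathsf d|\le Cr_*^\gamma$.
\end{itemize}
\end{lemma}

Parts (ii) and (iii) adapt to general exponents the computation made for $k=l=2$ in~\cite[Section~10.6]{L}.

\begin{proof}
{\bf 1.} \emph{The reference coefficients.} We omit the stars in this step and recall that $r^\gamma=rQ^2$. In matter all the fields are locally Lipschitz. Conservation of $N$ and the identities $\mathcal L_uF=\mathcal L_uG=0$ give
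\begin{equation}\label{eq:transport}
|u(Q)|+|u(W)|\le CQ.
\end{equation}
The stress equation reads $mn\nabla_uu=-\Div(r\mathsf S)=O(rQ)$, so $\nabla_uu=O(Q)$. Both bounds also hold almost everywhere on $\{Q=0\}$. Now~\eqref{eq:structure} gives
\[
\nabla H=O(Q),\qquad u(H)=O(Q^2),\qquad |\mathsf P|+|\nabla_u\mathsf P|\le CrQ^2,\qquad|\nabla\mathsf P|\le CrQ^k,
\]
and the same bounds for $\mathsf P'$ with $l$ in place of $k$. Expanding the divergences, we find $\mathsf c=-u\Div\mathsf P+O(rQ^2)$ and $\mathsf d=u\wedge O(|\nabla\mathsf P'|)+O(rQ^2)$. This proves (i), and (iv) in case (b).

In case (c), let $W'=W$ if $k\ge l$, and $W'=Q^l\Gsp$ if the law is separated. Then $\mathsf p'$ vanishes on $\{W'=0\}$. In the class $\cS_\alpha$ we have $|\nabla Q|\le CQ^{1-1/\alpha}$, $|W'|\le CQ^l$ and $|\nabla W'|\le CQ^{l-1/\alpha}$. Hence $|\nabla\mathsf D|\le CrQ^{2l-1/\alpha}\le CrQ^2$.

\step{2}{The stress term.} We write $\nabla w_*:(mn\,u\otimes u)=r\varphi(V)$. Step~1 gives
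\[
u_*^\nu\nabla_\nu w_{*\mu}=O(Q_*),\qquad u_*^\mu\nabla_\nu w_{*\mu}=H_*^{-2}\nabla_\nu H_*=O(Q_*),\qquad u_*^\mu u_*^\nu\nabla_\nu w_{*\mu}=O(Q_*^2).
\]
Thus $\varphi(V_*)=O(Q_*^2)$ and $\varphi'(V_*)=O(Q_*)$. Fix $v_1\in(v_*,1)$. For $|V|\le v_1$ we obtain $|r\varphi(V)|\le Cr(Q_*^2+|\Delta V|^2)$ and $|r\mathsf S|\le Cr^\gamma$, which proves (ii). For $|V|\ge v_1$, Lemma~\ref{lem:coercive} gives $|T|+r\le C\sD$. This proves (ii) again, and also (iii) at these velocities, since $|\sR|\le C(|T|+r_*)$.

\step{3}{Cancellation of the linear terms.} Let $r_*>0$. We use an orthonormal frame whose covariant derivative vanishes at the given point. We take the exterior derivative of~\eqref{eq:gibbs} in $X$, evaluate it on $\nabla_\nu X_*$ and an arbitrary variation, denoted by a dot, and sum over $\nu$. This gives
\[
\nabla w_*:\dot T+\mathsf c\cdot\dot F+\mathsf d\cdot\dot G
=\dot w_\mu\nabla_\nu T_*^{\mu\nu}+\dot{\mathsf C}^{\nu\mu}\nabla_\nu F_{*\mu}+\dot{\mathsf D}^{\nu\mu\lambda}\nabla_\nu G_{*\mu\lambda}=0.
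\]
As a function of $X$, the remainder $\sR$ therefore vanishes to second order at $X_*$.

\step{4}{Comparable densities.} Let $|V|\le v_1$. By Step~3, it suffices to bound each term of $\sR$ after subtracting its first-order Taylor polynomial. For $r\varphi(V)$, what remains is
\[
\Delta r\,\varphi'(V_*)\Delta V+O(r|\Delta V|^2)=O\bigl(Q_*|\Delta r||\Delta V|+r|\Delta V|^2\bigr).
\]
By~\eqref{eq:line}, the second derivative of $r\mathsf S$ along the segment from $X_*$ to $X$ is at most $Cr(Q^2\varrho^2+|W^\circ|^2+|\dot V|^2)$. The time components of the forms are bilinear in $(Y,V)$, so by (i) they contribute at most $Cr_*(Q_*^k|\Delta\Fsp|+Q_*^l|\Delta\Gsp|)|\Delta V|$. The density is of order $R$ along the segment, and~\eqref{eq:coercive} controls all three contributions. Finally, (ii) and (iii) pass to the closure $\cK$ by continuity.
\end{proof}

\section{Proof of weak--strong stability}\label{sec:3}

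\subsection{Potentials with a limited rate of change}

Where $r$ is much smaller than $r_*$, the relative entropy may be of order $r_*Q_*^2$ while the form terms in $\sR$ are of order $r_*Q_*$. By Lemma~\ref{lem:remainder}(i), the missing factor is recovered for forms whose contraction with $u_*$ is $O(Q_*)$. The next lemma produces such forms.

\begin{lemma}[Rate-limited approximation]\label{lem:rate}
Let $f$ be Lipschitz on $[t_0,\tau]\times\R^3$, and let $\sigma\ge0$ be bounded and Lipschitz on $\R^3$. There is a Lipschitz function $\tilde f$ with $\tilde f(t_0)=f(t_0)$ such that
\[
|\partial_t\tilde f|\le\sigma,\qquad |\nabla_y\tilde f|\le\|\nabla_yf\|_\infty+(\tau-t_0)\|\nabla\sigma\|_\infty,\qquad
\partial_t\tilde f=\sigma\sgn(f-\tilde f)\ \text{ on }\{f\ne\tilde f\}.
\]
If $\sigma$ and $df$ are periodic in $y$, so is $f-\tilde f$.
\end{lemma}

\begin{proof}
Let $S(a)=\max(-1,\min(a,1))$. For each $y$ we solve $\partial_tf_\varepsilon=\sigma S((f-f_\varepsilon)/\varepsilon)$ with $f_\varepsilon(t_0)=f(t_0)$. Put $d(t)=f_\varepsilon(t,y)-f_\varepsilon(t,y')$. Whenever $d>\|\nabla_yf\|_\infty|y-y'|$, the argument of $S$ is smaller at $y$ than at $y'$, so $d'\le|\sigma(y)-\sigma(y')|$. This gives the spatial bound for $f_\varepsilon$, and a subsequence converges locally uniformly to a function $\tilde f$. Near a point where $f\ne\tilde f$, the factor $S$ equals $\sgn(f-\tilde f)$ for small $\varepsilon$. Periodicity follows from uniqueness for the differential equation.
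\end{proof}

\subsection{The corrected relative entropy}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
{\bf 1.} \emph{The balance laws.} We use times $t_0<t$ which are either zero or Lebesgue points of $t\mapsto Z(t)\in L^1(\TT^3)$ at which $Z(t)$ takes values in $\cK$. We write $\iint$ for the volume integral between the two slices and put $\Pi_t=\Pi([t_0,t]\times\TT^3)$. Lipschitz test fields are admissible in~\eqref{eq:system} by mollification. Hence, for Lipschitz $\phi$,
\begin{equation}\label{eq:balance}
\cE(t)+\Pi_t=\cE(t_0)+\iint\sR,\qquad
\int_{\Sigma_t}r\phi-\int_{\Sigma_{t_0}}r\phi=\iint N(\phi)+\int_{[t_0,t]\times\TT^3}\phi\,d\Pi.
\end{equation}
All constants below are independent of $Z$ and $t_0$.

\step{2}{The modified forms.} Let $\partial_*=u_*/dt(u_*)$. Its flow from $\Sigma_{t_0}$ defines bi-Lipschitz coordinates $(t,y)$ in which $\partial_*=\partial_t$. We have $N=\hat r\partial_*+J$, where $\hat r=dt(N)\asymp r$. Let $\sigma$ be constant along this flow and equal to $Q_*$ on $\Sigma_{t_0}$. By~\eqref{eq:transport}, $\sigma\asymp Q_*$.

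The closed bounded forms $F^A$ have Lipschitz potentials $f^A$ on the universal cover, and $N(f^A)=0$. We apply Lemma~\ref{lem:rate} to each $f^A$ in the coordinates $(t,y)$, and set
\[
h^A=f^A-\tilde f^A,\qquad\tilde F^A=d\tilde f^A,\qquad
\tilde G=\begin{cases}G(\tilde F)&\text{in case (a),}\\ G&\text{in cases (b) and (c).}\end{cases}
\]
The function $h$ is periodic and uniformly Lipschitz, with $|h|\le C(t-t_0)$. Almost everywhere on $\{h=0\}$ we have $(\tilde F,\tilde G)=(F,G)$. Moreover $|i_{u_*}\tilde F|\le C\sigma$, and in case (a) also $|i_{u_*}\tilde G|\le C\sigma$.

We define
\[
\mathcal B(t)=\int_{\Sigma_t}\bigl(\mathsf C_*^{0i}(F-\tilde F)_i+\mathsf D_*^{0ij}(G-\tilde G)_{ij}\bigr),\qquad
\tilde\sR=-\nabla w_*:\Delta T-\mathsf c\cdot(\tilde F-F_*)-\mathsf d\cdot(\tilde G-G_*).
\]
The integrand of $\mathcal B$ is computed from the tangential derivatives of $f$ and $\tilde f$, so $\mathcal B(t_0)=0$. Stokes' theorem gives $\mathcal B(t)=\iint(\tilde\sR-\sR)$. To justify it, we mollify the potentials. Their minors converge boundedly almost everywhere in the slab, and their tangential minors converge weakly-$*$ on each slice.

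By Lemma~\ref{lem:remainder}(i), (ii) and (iv), we have $|\tilde\sR|\le C(\sD+R^\gamma)$. If the densities are not comparable, this is at most $C\sD$ by~\eqref{eq:conseq}. If they are comparable, then $R^\gamma\le Cr\sigma^2$, and on $\{h=0\}$ we can use Lemma~\ref{lem:remainder}(iii) instead. Therefore
\begin{equation}\label{eq:corrected}
\cE(t)+\mathcal B(t)+\Pi_t\le\cE(t_0)+C\int_{t_0}^t\cE+C\iint_{\{h\ne0\}}r\sigma^2.
\end{equation}

\step{3}{The set where the potentials differ.} We put
\[
\zeta^A=\min(|h^A|,\sigma),\qquad\zeta=\zeta^1+\zeta^2+\zeta^3,\qquad\cM(t)=\int_{\Sigma_t}r\sigma\zeta.
\]
Fix $A$. On $\{0<|h^A|<\sigma\}$, Lemma~\ref{lem:rate} and $\hat r\partial_*f^A=-J(f^A)$ give
\[
\hat r\partial_*(\sigma\zeta^A)=-\sigma\sgn(h^A)J(f^A)-\hat r\sigma^2.
\]
On $\{|h^A|\ge\sigma\}$ we have $\sigma\zeta^A=\sigma^2$, so $\partial_*(\sigma\zeta^A)=0$ almost everywhere there. The differential of $\sigma\zeta^A$ is $O(\sigma)$, and it vanishes almost everywhere on $\{h^A=0\}$. Hence
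\[
N(\sigma\zeta^A)+\hat r\sigma^2\mathbf 1_{\{h^A\ne0\}}\le\hat r\sigma\zeta^A+C\sigma|J|\mathbf 1_{\{h^A\ne0\}}.
\]
By~\eqref{eq:conseq}, $C\sigma|J|\le\frac12\hat r\sigma^2+C'\sD$. We take $\phi=\sigma\zeta$ in~\eqref{eq:balance} and use $\sigma\zeta\le C(t-t_0)$ to obtain
\begin{equation}\label{eq:M}
\cM(t)+c\iint_{\{h\ne0\}}r\sigma^2\le C\int_{t_0}^t(\cE+\cM)+C(t-t_0)\Pi_t.
\end{equation}

\step{4}{The correction on a slice.} In case (a) we have $G_A-\tilde G_A=\frac12\epsilon_{ABC}\,dh^B\wedge d(f^C+\tilde f^C)$. In all cases we can thus write
\[
\mathcal B(t)=\sum_A\int_{\TT^3}M_A\cdot\nabla_xh^A\,dx,\qquad |M_A|\le Cr_*\sigma^2,\qquad|\Div_xM_A|\le Cr_*\sigma.
\]
Indeed, the second derivatives of the potentials cancel in the divergence by antisymmetry, and the bounds on $\mathsf C_*,\mathsf D_*$ in Lemma~\ref{lem:remainder}(i) hold on each slice by~\eqref{eq:structure}.

Let $\bar h^A$ be the truncation of $h^A$ to $[-\sigma,\sigma]$, so that $|\bar h^A|=\zeta^A$. We integrate by parts the term containing $\bar h^A$. The gradient of $h^A-\bar h^A$ is bounded and vanishes almost everywhere outside $\{\zeta^A=\sigma\}$. Separating the comparable densities from the others, we find
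\begin{equation}\label{eq:B}
|\mathcal B(t)|\le C\int_{\Sigma_t}r_*\sigma\zeta\le C\cM(t)+C\cE(t)^{1/2}\Bigl(\int_{\Sigma_t}r_*\zeta^2\Bigr)^{1/2}.
\end{equation}

To estimate the last integral, let $\bar\zeta$ be constant along the reference flow and equal to $\zeta$ on $\Sigma_t$. It is uniformly Lipschitz and $\bar\zeta\le3\sigma$. By~\eqref{eq:conseq},
\[
N(\bar\zeta^2)=2\bar\zeta J(\bar\zeta)\ge-C(r\bar\zeta^2+\sD).
\]
We use~\eqref{eq:balance} with $\phi=\bar\zeta^2$, the sign of $\Pi$, and Gronwall's inequality backward in time. This gives $\int_{\Sigma_{t_0}}r\bar\zeta^2\le C\cM(t)+C\int_{t_0}^t\cE$. Conservation of $N_*$ and~\eqref{eq:conseq} give
\[
\int_{\Sigma_t}r_*\zeta^2=\int_{\Sigma_{t_0}}r_*\bar\zeta^2\le2\int_{\Sigma_{t_0}}r\bar\zeta^2+C\cE(t_0).
\]
By Young's inequality, \eqref{eq:B} becomes
\begin{equation}\label{eq:B2}
|\mathcal B(t)|\le\tfrac12\cE(t)+C\Bigl(\cM(t)+\cE(t_0)+\int_{t_0}^t\cE\Bigr).
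\end{equation}

\step{5}{Conclusion.} We insert~\eqref{eq:B2} in~\eqref{eq:corrected} and add a large multiple of~\eqref{eq:M}. If $t-t_0$ is below a fixed constant, the production term on the right is absorbed, and
\[
\cE(t)+\cM(t)+\Pi_t\le C\cE(t_0)+C\int_{t_0}^t(\cE+\cM).
\]
Gronwall's inequality gives $\cE(t)+\Pi_t\le C\cE(t_0)$. A bounded number of such intervals covers $[0,\tau]$, which proves~\eqref{eq:main}.
\end{proof}

\section{Convex integration for a planar reduction}\label{sec:4}

\subsection{A system with two densities}

\paragraph{The reduced equations.}
The metric is now that of Minkowski. We consider fields independent of $x^3$ with
\[
V^3=0,\qquad F=0,\qquad G_2=G_3=0,\qquad G_1=i_B(dt\wedge dx^1\wedge dx^2),\qquad B=bu.
\]
The rest value of $G_1$ is $be_3$, and we denote the energy by $\rho(n,b)$. Rotation invariance shows that $\rho$ is even in $b$ and that $\bar\rho_{G_1}=\rho_be_3$. From now on, Greek indices take the values $0,1,2$. Formula~\eqref{eq:stress} gives $T^{\mu3}=0$ and
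\[
T^{\mu\nu}=(\rho+p)u^\mu u^\nu+pg^{\mu\nu},\qquad p=n\rho_n+b\rho_b-\rho.
\]
The component $T^{33}$ does not enter the equations. We write $Z=(T,N,B)\in\R^{12}$. The system~\eqref{eq:system} with $\Pi=0$ becomes
\begin{equation}\label{eq:planar}
\partial_\nu T^{\mu\nu}=0,\qquad\partial_\nu N^\nu=0,\qquad\partial_\nu B^\nu=0,
\end{equation}
which we abbreviate to $\Div Z=0$. By Taylor's formula and~\eqref{eq:hyp},
\begin{equation}\label{eq:pbeta}
p=n^\gamma\varpi_1(q,q^{l-1}b),\qquad\beta:=\rho_b/\rho_n=n^\gamma q^{2l-2}b\,\varpi_2(q,q^lb),
\end{equation}
where $\varpi_1,\varpi_2$ are $C^6$ and positive at the origin.

Let $\cK_0$ be the compact set of values $Z$ with $0\le n\le n_1$, $|b|\le b_1$ and $|V|\le v_0$. We fix $n_1,b_1,v_0>0$ so small that on this range $r\le r_1$, $|Y|\le s$, $|V|\le v_*$ and
\[
\varpi_1,\varpi_2\asymp1,\qquad\varkappa:=np_n+bp_b\asymp p,\qquad\partial_n(\rho-2p)>0.
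\]

\paragraph{The relaxed sets.}
Let $\mathcal C$ be the convex hull of the points $(u\otimes u,u,\pm u)$ with $|V|\le v_0$. It lies in the eleven-dimensional space of triples $\mathbf c=(S,a,a')$ with $\operatorname{tr}_gS=-1$, and its interior $\mathcal C^\circ$ in that space is nonempty. Indeed, an affine function vanishing on these points has no term in $a'$. It then defines a quadratic polynomial in $u$ vanishing on an open part of the hyperboloid, hence a multiple of $g(u,u)+1$.

The barycenter $\hat{\mathbf c}=(\hat S,\hat a,0)$ of the uniform measure in $V$ and in the sign belongs to $\mathcal C^\circ$. By symmetry, $\hat S$ is diagonal and $\hat a=(\hat a^0,0,0)$. We set
\[
\Theta(n,b,\mathbf c)=\bigl((\rho+p)S+pg^{-1},\,na,\,ba'\bigr),\qquad
\cU=\{\Theta(n,b,\mathbf c):0<n<n_1,\ 0<b<b_1,\ \mathbf c\in\mathcal C^\circ\}.
\]
The wave cone $\Lambda$ consists of the triples $(T,N,B)$ such that $T\omega=0$ and $N\cdot\omega=B\cdot\omega=0$ for some covector $\omega\ne0$. Let $\cV\supset\cU$ be the union of the segments $[Z_0,Z_1]$ with $Z_0,Z_1\in\cU$ and $Z_1-Z_0\in\Lambda$.

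\begin{lemma}[Dilute states]\label{lem:dilute}
The sets $\cU$ and $\cV$ are bounded and open. Put $\hat n=1/(m\hat S^{22})$, $\hat T=m\hat n\hat S$ and $\hat N=\hat n\hat a$, so that $\hat T^{22}=1$ and $\hat T^{00}\ge m\hat N^0$. There is $\eta>0$ such that $(T,N,B)\in\cU$ whenever
\[
|T/\varepsilon-\hat T|+|N/\varepsilon-\hat N|+|B|<\eta\qquad\text{for some }0<\varepsilon<\eta.
\]
\end{lemma}

\begin{proof}
For fixed $b$, the map $\Theta$ has the continuous inverse given by
\[
(\rho-2p)(n,b)=-\operatorname{tr}_gT,\qquad S=\frac{T-pg^{-1}}{\rho+p},\qquad a=\frac Nn,\qquad a'=\frac Bb.
\]
Thus $\cU$ is open. So is $\cV$, by translation of the segments. Take $b=b_1/2$, and let $\varepsilon\to0$ and $(T/\varepsilon,N/\varepsilon,B)\to(\hat T,\hat N,0)$. Since $\rho=mn+O(n^\gamma)$ and $p=O(n^\gamma)$, these formulas give $n/\varepsilon\to\hat n$ and $\mathbf c\to\hat{\mathbf c}$.
\end{proof}

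\subsection{From subsolutions to solutions}

\begin{proposition}[Convex integration]\label{prop:ci}
Let $\Omega\subset(0,\tau)\times\TT^2$ be open and nonempty, and let $\bar Z:\Omega\to\cV$ be continuous. Let $\sX$ be the weak closure in $L^2(\Omega)$ of
\[
\sX_0=\{P\in C_c^\infty(\Omega;\R^{12}):\Div P=0,\ \bar Z+P\in\cV\text{ on }\Omega\}.
\]
Then $\sX$ is a compact metrizable space without isolated points. For every $P$ in a residual subset of $\sX$, one has $\bar Z+P\in\cK_0$ almost everywhere in $\Omega$.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{Localized plane waves.} Let $Z=(1-\lambda)Z_0+\lambda Z_1$, where $0<\lambda\le1/2$, $[Z_0,Z_1]\subset\cV$ and $Z_1-Z_0=(T,N,B)\in\Lambda$. Let $O\subset\R^3$ be bounded and open. We claim that there is a divergence-free $P\in C_c^\infty(O)$ with $Z+P\in\cV$, such that $Z+P=Z_0$ on an open set of measure at least $|O|/4$.

Take the corresponding covector $\omega$ and a vector $e$ with $\omega(e)=1$. For a scalar function $\varphi$, we define a field by
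\[
\begin{gathered}
T^{\mu\nu}\partial_e^2\varphi-(e^\mu T^{\nu\kappa}+e^\nu T^{\mu\kappa})\partial_\kappa\partial_e\varphi+e^\mu e^\nu T^{\kappa\iota}\partial_\kappa\partial_\iota\varphi,\\
N^\mu\partial_e^2\varphi-e^\mu N^\kappa\partial_\kappa\partial_e\varphi,\qquad
B^\mu\partial_e^2\varphi-e^\mu B^\kappa\partial_\kappa\partial_e\varphi.
\end{gathered}
\]
It is divergence-free, and it equals $(Z_1-Z_0)A''(\omega\cdot x)$ when $\varphi=A(\omega\cdot x)$. We choose $A$ smooth and periodic, with $-\lambda\le A''\le1-\lambda$ and $A''=-\lambda$ on one third of a period. We multiply $j^{-2}A(j\omega\cdot x)$ by a cutoff equal to one on most of $O$. The resulting field $Z+P$ lies within $O(1/j)$ of $[Z_0,Z_1]$, which proves the claim for large $j$.

\step{2}{A perturbation of definite size.} Let first $Z=\Theta(n,b,\mathbf c)\in\cU$. By Carath\'eodory's theorem, $Z=\sum_{i=1}^{12}\lambda_iZ^i$, where $Z^i\in\cK_0$ are states $(n,\pm b,u_i)$ and $\lambda_1$ is the largest weight. These states have the same pressure. Hence $Z^i-Z^1\in\Lambda$, with a covector annihilating $u_1$ and $u_i$. For some $i$ we have $\lambda_i|Z^i-Z^1|\ge\dist(Z,\cK_0)/11$, and the segment with endpoints $Z\pm\frac12\lambda_i(Z^i-Z^1)$ lies in $\cU$. Step~1 gives a divergence-free $P\in C_c^\infty(O)$ with
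\begin{equation}\label{eq:gain}
Z+P\in\cV,\qquad\|P\|_{L^2}\ge c|O|^{1/2}\dist(Z,\cK_0).
\end{equation}

Let now $Z\in\cV\setminus\cU$, and let $Z_0\in\cU$ be the nearer endpoint of its segment. Step~1 gives $P'$ with $Z+P'=Z_0$ on an open set $O'$, so that $\|P'\|_{L^2}\ge\frac12|O|^{1/2}|Z-Z_0|$. We apply~\eqref{eq:gain} to $Z_0$ on $O'$ and obtain $P''$. One of $P'$ and $P'+P''$ has norm at least $\frac13(\|P'\|_{L^2}+\|P''\|_{L^2})$. Thus~\eqref{eq:gain} holds throughout $\cV$, with a smaller constant.

\step{3}{The category argument.} The set $\sX_0$ contains zero and is bounded in $L^2$. It has no isolated point, because $\cV$ is open. This proves the first assertion.

Fix $P\in\sX_0$. At each point of $\Omega$, Step~2 provides a perturbation of the value of $\bar Z+P$, supported in the unit cube. By continuity, its rescaled copies are admissible on all sufficiently small cubes centered at that point. They have mean zero, being compactly supported and divergence-free. Vitali's covering theorem then gives $P_j\in\sX_0$ with
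\[
P_j\rightharpoonup P,\qquad\liminf_j\|P_j-P\|_{L^2}^2\ge c\int_\Omega\dist(\bar Z+P,\cK_0)^2.
\]
The identity map from $\sX$ to strong $L^2$ is the pointwise limit of the continuous maps given by mollification. Its points of continuity therefore form a residual set. If $P^i\in\sX_0$ converges weakly to such a point, it converges strongly. A diagonal choice in the last inequality then shows that $\int_\Omega\dist(\bar Z+P^i,\cK_0)^2\to0$.
\end{proof}

\section{Proof of non-uniqueness}\label{sec:5}

\subsection{A strong solution with a cavity}

\paragraph{Initial data.}
We write $x=x^1$ and $\varsigma=\sin2\pi x$. If $l>1$, we choose $\alpha'>\alpha$ and $\delta>0$ with $2\alpha'(l-1)+\delta<1$. If $l=1$, we take $\delta=1/2$. On $0<x<1/2$ we set
\[
(Q_0,\vartheta)=(\epsilon_0\varsigma^{\alpha'},\varsigma)\quad\text{if }l>1,\qquad
(Q_0,\vartheta)=(\epsilon_0e^{-1/\varsigma},\varsigma^2)\quad\text{if }l=1,
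\]
and we put $Q_0=0$ on $[1/2,1]$. The data are $n_0=Q_0^{1/\theta}$, $b_0=b_1/2$ and $V_0=0$, with $\epsilon_0$ so small that $n_0\le n_1/2$. They are smooth when $l=1$.

The coordinate $y$ defined by $dy=dx/\vartheta$ maps $(0,1/2)$ onto $\R$. We write $C_b^j$ for the functions of $(t,y)$ whose derivatives up to order $j$ are bounded and continuous. The function $\partial_y\log Q_0$ is a positive multiple of $\cos2\pi x$. It belongs to $C_b^\infty$, as do $Q_0^{1/\alpha}/\vartheta$, $Q_0/\vartheta$ and all nonnegative powers of $Q_0$. Moreover $Q_0/\vartheta$ tends to zero at both ends.

\begin{lemma}[The reference solution]\label{lem:reference}
For some $\tau_0>0$, these data have a strong solution $Z_*\in\cS_\alpha$ on $[0,\tau_0]$. It depends only on $(t,x)$, has $V_*=(\tanh\chi_*,0)$, and takes values in $\cK_0$ with strict margins from $n_1,b_1,v_0$. In matter, $\log(n_*/n_0)$, $\log(b_*/b_0)$ and $\chi_*/Q_0$ belong to $C_b^3$.
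\end{lemma}

\begin{proof}
Let $u=(\cosh\chi,\sinh\chi,0)$ and $u^\perp=(\sinh\chi,\cosh\chi,0)$. Direct differentiation gives the planar form of~\eqref{eq:gibbs},
\begin{equation}\label{eq:gibbs2}
d_XN^\nu+w_\mu d_XT^{\mu\nu}+\beta\,d_XB^\nu=0,\qquad w=u/\rho_n.
\end{equation}
In matter, \eqref{eq:planar} is therefore equivalent to the vanishing of
\begin{equation}\label{eq:three}
\begin{aligned}
\varkappa^{-1}(p_n\Div N+p_b\Div B)&=(p/\varkappa)\,u(\log p)+u^\perp(\chi),\\
(Q_0/p)\,u^\perp_\mu\partial_\nu T^{\mu\nu}&=Q_0\bigl((\rho+p)/p\bigr)\,u(\chi)+Q_0u^\perp(\log p),\\
b^{-1}\Div B-n^{-1}\Div N&=u(\log(b/n)).
\end{aligned}
\end{equation}
We introduce $U=(U_1,U_2,U_3)$ by $p=p_0e^{U_1}$, $\chi=Q_0U_2$ and $b/n=(b_0/n_0)e^{U_3}$, where $p_0=p(n_0,b_0)$. Since $\varkappa\asymp p$, formula~\eqref{eq:pbeta} determines $\log(n/n_0)$ and $\log(b/b_0)$ for small $U$. They are functions of $(y,U)$ with six bounded derivatives. The expressions~\eqref{eq:three} become
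\begin{equation}\label{eq:sym}
d_1u(U_1)+Q_0u^\perp(U_2)+f_1,\qquad d_2u(U_2)+Q_0u^\perp(U_1)+f_2,\qquad u(U_3)+f_3,
\end{equation}
where $d_1=p/\varkappa\asymp1$, $d_2=Q_0^2(\rho+p)/p\asymp1$ and
\[
\begin{gathered}
f_1=d_1\sinh\chi\,(\log p_0)'+Q_0'U_2\cosh\chi,\qquad f_3=-\sinh\chi\,(\log n_0)',\\
f_2=d_2U_2\sinh\chi\,(\log Q_0)'+Q_0\cosh\chi\,(\log p_0)'.
\end{gathered}
\]
Every derivative in $x$ is accompanied by a factor $Q_0$, and $Q_0\partial_x=(Q_0/\vartheta)\partial_y$. Hence~\eqref{eq:sym} defines a symmetric hyperbolic system in $(t,y)$. Near $U=0$, its time matrix is uniformly positive and its coefficients have five bounded derivatives in $(y,U)$. The local existence theorem for such systems in uniformly local $H^4$~\cite{Kato} gives a solution $U_*\in C_b^3$ with $U_*(0)=0$.

We extend it to $[1/2,1]$ by $n_*=0$, $b_*=b_0$ and $V_*=0$. The trajectories have bounded speed in $y$, and $u_*(\log b_*)=-u_*^\perp(\chi_*)=O(Q_0/\vartheta)$. Thus $b_*\to b_0$ at both ends. The extended fields are continuous and their fluxes in the $x$ direction vanish at the ends, so~\eqref{eq:planar} holds on the torus. In matter, the derivatives of $Q_*^{1/\alpha}$, $Q_*^{1/\alpha}Y_*$ and $V_*$ are $O(Q_0^{1/\alpha}/\vartheta)$. These functions are therefore Lipschitz, and so are $Q_*$ and $W_*$.
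\end{proof}

\subsection{Construction of the subsolution}

\paragraph{The linear identity.}
From now on, $w$ and $\beta$ are evaluated on $Z_*$. For a triple $P=(T,N,B)$ we define the linear expressions
\[
\sQ[P]^\nu=-N^\nu-w_\mu T^{\mu\nu}-\beta B^\nu,\qquad\sR[P]=-\partial_\nu w_\mu\,T^{\mu\nu}-\partial_\nu\beta\,B^\nu.
\]
For every $C^1$ field $P$, the product rule gives
\begin{equation}\label{eq:linear}
\sR[P]-\Div\sQ[P]=\Div N+w_\mu\partial_\nu T^{\mu\nu}+\beta\Div B.
\end{equation}
We have $\sQ[Z_*]=-p_*w$, and hence $\sR[Z_*]=-\Div(p_*w)$. Both $\sQ$ and $\sR$ vanish on vectors tangent at $Z_*$ to the set of constitutive states. This follows from~\eqref{eq:gibbs2} and the argument in Step~3 of the proof of Lemma~\ref{lem:remainder}.

\begin{proposition}[A subsolution issuing from the cavity]\label{prop:sub}
For small $\tau>0$, let
\[
\Omega=\{(t,x,x^2):0<x<1/2,\ x^\delta<t<\tau\}.
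\]
There is a bounded solution $\bar Z$ of the linear system~\eqref{eq:planar} on $(0,\tau)\times\TT^2$ which equals $Z_*$ outside $\Omega$ and has the same initial data. On $\Omega$ it is continuous, takes values in $\cV$, and satisfies $\sQ[\bar Z-Z_*]^0>0$.
\end{proposition}

\begin{proof}
We put
\[
\xi=t-x^\delta,\qquad\phi=Q_0^M\xi_+^M,\qquad\upsilon=x^{1-\delta}/\delta,\qquad\Xi=(1,\upsilon,0).
\]
The function $\phi$ will be the volume fraction of the dilute layers. The vector $\Xi$ is tangent to the front, since $\Xi(\xi)=0$. The exponent $M\ge4$ is fixed in Step~2, and $\tau$ is chosen last. Constants may depend on $M$, but not on $\tau$. Our choice of $\delta$ gives
\begin{equation}\label{eq:key}
\upsilon\,Q_0^{2-2l}\longrightarrow0\qquad\text{as }x\to0.
\end{equation}
This is where the assumption on $l$ is used.

\step{1}{The dilute state.} We have $p_*\asymp Q_0^{\gamma/\theta}$. By~\eqref{eq:pbeta} and Lemma~\ref{lem:reference},
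\[
\partial_y\log\beta=(\gamma/\theta+2l-2)\,\partial_y\log Q_0+O(t+Q_0).
\]
Thus there is $x_0>0$ such that, for $0<x<x_0$ and small $t$,
\begin{equation}\label{eq:dbeta}
\partial_x\beta\asymp p_*Q_0^{2l-2}/\vartheta.
\end{equation}
We take $\tau^{1/\delta}<x_0$, so that $\Omega$ lies in this region. With $\kappa=(1+\hat T^{00})/m-\hat N^0>0$, we define $Z_{\rm d}=(T_{\rm d},N_{\rm d},B_{\rm d})$ there by
\[
T_{\rm d}=p_*\hat T,\qquad B_{\rm d}=(0,j,0),\qquad N_{\rm d}^\nu=p_*w^\nu-w_\mu T_{\rm d}^{\mu\nu}-\beta B_{\rm d}^\nu-\kappa p_*\Xi^\nu,
\]
where $j$ is determined by
\begin{equation}\label{eq:j}
j\,\partial_x\beta=\Div(p_*w)-p_*\partial_\nu w_\mu\hat T^{\mu\nu}-\kappa Q_0^{-M}\Div(Q_0^Mp_*\Xi).
\end{equation}
With these choices, the field $P_1=\phi(Z_{\rm d}-Z_*)$ satisfies
\begin{equation}\label{eq:P1}
\sQ[P_1]=\kappa\phi p_*\Xi,\qquad\sR[P_1]=\kappa\xi_+^M\Div(Q_0^Mp_*\Xi)=\Div\sQ[P_1].
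\end{equation}

The first two terms on the right of~\eqref{eq:j} are $O(p_*)$. The last one is $O(p_*\upsilon/\vartheta)$, because $1+|\upsilon'|\le C\upsilon/\vartheta$. By~\eqref{eq:dbeta}, $|j|\le C\upsilon Q_0^{2-2l}$, which tends to zero by~\eqref{eq:key}. Since $w\to(1/m,0,0)$ and $\beta=O(p_*)$, the choice of $\kappa$ gives
\begin{equation}\label{eq:limit}
(T_{\rm d}/p_*,\,N_{\rm d}/p_*,\,B_{\rm d})\longrightarrow(\hat T,\hat N,0)\qquad\text{as }x\to0,\text{ uniformly in }t.
\end{equation}
The function $j$ is $C^2$, and differentiation of~\eqref{eq:j} gives $|\nabla_{t,x}j|\le CQ_0^{1-2l}$. Hence $P_1$ is $C^2$ in matter and $|\Div P_1|\le CQ_0^{M+1-2l}\xi_+^{M-1}$.

\step{2}{The acoustic correction.} Let $Z(y,U)$ be the parametrization used in Lemma~\ref{lem:reference}. We look for a tangent field $P_2=\partial_UZ(y,U_*)\dot U$ such that the triple $P_1+P_2=(T,N,B)$ satisfies
\begin{equation}\label{eq:threelin}
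\Div N=\Div B=u^\perp_{*\mu}\partial_\nu T^{\mu\nu}=0.
\end{equation}
Since $\Div Z_*=0$, formula~\eqref{eq:three} shows that this is the linearization of~\eqref{eq:sym} at $U_*$, with a $C^1$ source formed from $\Div P_1$. The factors on the left of~\eqref{eq:three} are bounded by a fixed power of $1/Q_0$. The source is thus at most $CQ_0^{M-M_0}\xi_+^{M-1}$, where $M_0$ is independent of $M$. We fix $M\ge\max(4,\,4M_0,\,2\gamma/\theta)$.

The principal part is diagonal in the unknowns $\sqrt{d_1}\,\dot U_1\pm\sqrt{d_2}\,\dot U_2$ and $\dot U_3$, and all the coefficients belong to $C_b^2$. The characteristics satisfy $|dx/dt|\le CQ_0$. Along them, $\log Q_0$ has a bounded derivative. Also $\xi_+$ is nondecreasing along them when $\tau$ is small, because $Q_0x^{\delta-1}\to0$ as $x\to0$. Picard iteration along the characteristics, with $\dot U(0)=0$, gives a $C^1$ solution with
\[
|\dot U|\le CQ_0^{M-M_0}\xi_+^{M-1}\le C\phi^{3/4}.
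\]

The left side of~\eqref{eq:linear} vanishes for $P_1$ by~\eqref{eq:P1}, and for $P_2$ by tangency. With~\eqref{eq:threelin}, this gives $w_\mu\partial_\nu T^{\mu\nu}=0$. The equation for $\mu=2$ is trivial, since $T^{02}=T^{12}=0$ and nothing depends on $x^2$. Therefore $\Div(P_1+P_2)=0$ in matter. This field vanishes for $\xi\le0$ and tends to zero as $x\to0$. Its extension by zero outside $\Omega$ is thus divergence-free, with zero initial data.

\step{3}{Decomposition into two states.} The second derivatives of $Z(y,U)$ in $U$ are bounded, so
\[
Z(y,U_*+\dot U)=Z_*+P_2+O(\phi^{3/2}).
\]
We write this state as $\Theta(n,b,\mathbf c)$ with $\mathbf c=(u\otimes u,u,u)$. For small $\tau$ it lies in $\cK_0$, with $0<n<n_1$ and $0<b<b_1$. On $\Omega$ we set
\[
Z_0=\Theta\bigl(n,b,(1-\phi^2)\mathbf c+\phi^2\hat{\mathbf c}\bigr)=Z_*+P_2+O(\phi^{3/2}).
\]
This state belongs to $\cU$. We define $\bar Z=Z_*+P_1+P_2$, except that on $\Omega$ its component $T^{22}$ is replaced by that of $Z_0$. This change affects neither~\eqref{eq:planar} nor $\sQ$. In particular, $\sQ[\bar Z-Z_*]^0=\kappa\phi p_*>0$ on $\Omega$.

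Let $Z_1=Z_0+(\bar Z-Z_0)/\phi$, so that $\bar Z=(1-\phi)Z_0+\phi Z_1$ with $0<\phi<1$. The components $T^{\mu2},N^2,B^2$ of $\bar Z-Z_0$ vanish. Hence $Z_1-Z_0\in\Lambda$, with covector $dx^2$. In every component other than $T^{22}$,
\[
Z_1=Z_{\rm d}+(Z_0-Z_*)+O(\phi^{1/2})=Z_{\rm d}+O(\phi^{1/2}).
\]
The same estimate holds for $T^{22}$, because $T_1^{22}=T_0^{22}=p_*+O(\phi^{3/4})$ and $T_{\rm d}^{22}=p_*$. Our choice of $M$ gives $\phi^{1/2}\le C\tau^2p_*$. By~\eqref{eq:limit} and Lemma~\ref{lem:dilute} with $\varepsilon=p_*$, we have $Z_1\in\cU$ throughout $\Omega$ when $\tau$ is small. Hence $\bar Z\in\cV$ on $\Omega$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
We apply Proposition~\ref{prop:ci} to the subsolution of Proposition~\ref{prop:sub}. Each $P\in\sX$, extended by zero, is divergence-free on $\R\times\TT^2$. For $P$ in a residual set, $Z=\bar Z+P$ therefore solves~\eqref{eq:planar} with the data of $Z_*$ and takes values in $\cK_0$. It defines an entropy weak solution satisfying (i). Part (iii) follows from the choice of the data.

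For $t>0$, consider the set of $P\in\sX$ such that $\bar Z+P=Z_*$ almost everywhere before time $t$. This set is closed. It does not meet $\sX_0$, since elements of $\sX_0$ vanish for small times and $\bar Z\ne Z_*$ on $\Omega$. It is therefore nowhere dense. After removing these sets for a sequence of times tending to zero, we still have a residual subset of $\sX$. It is uncountable, because $\sX$ is compact, metrizable and without isolated points.

Suppose that one of the remaining solutions satisfies $N=N_*$ almost everywhere before some time $t>0$. Then $V=V_*$ in matter, so $B^0$ is a bounded solution of $\partial_tB^0+\Div_x(B^0V_*)=0$ with the data of $B_*^0$. As $V_*$ is Lipschitz, this gives $B=B_*$. Hence $Z=Z_*$ before time $t$, a contradiction. This proves (ii).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF} \textsc{E. Acerbi and N. Fusco,} Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984), 125--145.

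\bibitem{CKMS} \textsc{E. Chiodaroli, O. Kreml, V. M\'acha, and S. Schwarzacher,} Non-uniqueness of admissible weak solutions to the compressible Euler equations with smooth initial data, arXiv:1812.09917.

\bibitem{Dafermos} \textsc{C.M. Dafermos,} The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DS1} \textsc{C. De Lellis and L. Sz\'ekelyhidi Jr.,} The Euler equations as a differential inclusion, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DS2} \textsc{C. De Lellis and L. Sz\'ekelyhidi Jr.,} On admissibility criteria for weak solutions of the Euler equations, Arch. Rational Mech. Anal. 195 (2010), 225--260.

\bibitem{DST} \textsc{S. Demoulini, D.M.A. Stuart, and A.E. Tzavaras,} Weak--strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics, Arch. Rational Mech. Anal. 205 (2012), 927--961.

\bibitem{DiPerna} \textsc{R.J. DiPerna,} Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J. 28 (1979), 137--188.

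\bibitem{GK} \textsc{B. Gebhard and J.J. Kolumb\'an,} On bounded two-dimensional globally dissipative Euler flows, SIAM J. Math. Anal. 54 (2022).

\bibitem{GJW} \textsc{S.S. Ghoshal, A. Jana, and E. Wiedemann,} Weak--strong uniqueness for the isentropic Euler equations with possible vacuum, arXiv:2103.16560.

\bibitem{Kato} \textsc{T. Kato,} The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{L} \textsc{P.G. LeFloch,} A theory of nonlinear relativistic elastodynamics with shocks, cavitation, and rank loss, arXiv:2611.40066.

\bibitem{LU} \textsc{P.G. LeFloch and S. Ukai,} A symmetrization of the relativistic Euler equations in several spatial variables, Kinet. Relat. Models 2 (2009), 275--292.

\bibitem{LZ} \textsc{Y. Li and E. Zatorska,} On weak solutions to the compressible inviscid two-fluid model, arXiv:1912.10078.

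\bibitem{MUK} \textsc{T. Makino, S. Ukai, and S. Kawashima,} Sur la solution \`a support compact de l'\'equation d'Euler compressible, Japan J. Appl. Math. 3 (1986), 249--257.

\bibitem{M} \textsc{S. Markfelder,} A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion, arXiv:2311.00851.

\end{thebibliography}

\end{document}
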